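# Second-order scores and the universality of detection limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent observations are drawn from a one-parameter family, each at its own small and unobserved parameter value. These values may be arbitrarily dependent, provided the sum of their fourth powers is bounded. We show that such experiments are asymptotically ordered, for testing, by the covariance matrix of the first two scores of the family. In particular, the threshold for consistent detection depends on the family only through its Fisher information, whatever the prior. We use this to solve the detection problem for spiked random matrices with non-Gaussian noise. For every bounded centered prior of finite rank, the log likelihood ratio is asymptotically normal at all signal strengths below the information-theoretic threshold, and detection is consistent above it. The limiting variance is explicit and contains the information of Neyman's $C(\alpha)$ test for heterogeneity. The Gaussian rectangular case proves a conjecture of El Alaoui and Jordan.

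## 1. Introduction

When a parameter varies at random across $N$ observations, with mean zero, the ordinary score for the size of the variation vanishes. Gu (2016) treats the second derivative of the density as a score, builds it into Le Cam's differentiability in quadratic mean (DQM) condition, and obtains a Gaussian limit experiment at the scale $N^{-1/4}$. The same scale occurs in spiked random matrices. There $N\asymp n^2$ entries receive centered perturbations of order $n^{-1/2}$, and one asks whether the perturbation can be detected. The perturbations are now dependent, and the dependence is the main source of evidence. For general priors and non-Gaussian noise, the threshold and the optimal error of this test have, to our knowledge, remained open.

Our starting point is that Gu's expansion can be applied conditionally. Given all the other observations, a single observation follows a mixture with a small amount of heterogeneity. Only the first two moments of this heterogeneity matter, and they act through the first two scores. We can therefore exchange one noise law for another, one observation at a time, with a total error that tends to zero. No structure is required of the prior.

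Section 2 states this comparison theorem and the resulting solution for spiked matrices. Section 3 treats Wigner matrices, rectangular matrices, block models and tensors. Section 4 shows that universality fails without our two main hypotheses and explains the relation to earlier comparison methods. Section 5 evaluates the optimal error for several noise laws. Proofs are in the Appendix.

For Gaussian noise, El Alaoui, Krzakala and Jordan (2020) prove asymptotic normality of the log likelihood ratio up to the information-theoretic threshold in the rank-one Wigner model. El Alaoui and Jordan (2018) treat the rectangular model in a smaller region and conjecture the full result. For other noise laws, Lesieur, Krzakala and Zdeborová (2015) predicted that only the Fisher information matters. Krzakala, Xu and Zdeborová (2016) proved this for the mutual information with an error of order $\sqrt n$, which is too large to decide a testing problem. Perry, Wein, Bandeira and Moitra (2018) obtain contiguity up to a second moment threshold, which is not sharp for all priors. Chung, Lee and Lee (2022) find the limiting likelihood ratio for non-Gaussian noise and the Rademacher prior. Kunisky (2025) proves universality, for general priors, of $L^2$ norms of projections of the likelihood ratio. These norms can diverge while detection remains impossible. The results below concern the testing error itself.

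## 2. Comparing experiments through two scores

### 2.1. The testing problem

A *channel* $W=(P_t)$ is a family of laws, indexed by real $t$ near zero, with jointly measurable densities $p_t$ relative to a measure $\mu$. Given $\theta\in\mathbb R^N$, we observe independent $Y_e\sim P_{\theta_e}$, $e=1,\dots,N$. Fix $B<\infty$ and a sequence $\delta_N\to0$, and let

$$\Theta_N=\Big\{\theta:\ \max_e|\theta_e|\le\delta_N,\quad \sum_e\theta_e^4\le B\Big\}.$$

We test $H_0:\theta=0$ against $H_a:\theta\sim\pi_N$, where $\pi_N$ is any prior on $\Theta_N$. Let $q_0,q_1$ be the two densities of $Y$ and let $L=q_1/q_0$. The smallest sum of the two error probabilities is

$$\mathcal R_W=\int\min(q_0,q_1).$$

Since $\sum_e\theta_e^2$ may be of order $\sqrt N$, the individual alternatives need not be contiguous to the null.

### 2.2. Second-order differentiability in quadratic mean

**Assumption 1.** There are $s\in L^4(P_0)$ and $w\in L^2(P_0)$ such that, as $t\to0$,

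$$\int\Big(\sqrt{p_t}-\big(1+\tfrac12ts+t^2w\big)\sqrt{p_0}\Big)^2d\mu=o(t^4).$$

The two scores are $S_1=s$ and $S_2=2w+s^2/4$. Their information matrix is $J=(\mathbb E_0S_kS_l)_{k,l\le2}$, and $F=J_{11}$ is the Fisher information.

**Remark.** For $s=0$ this is Gu's modified DQM condition without nuisance parameters. We keep the first score because dependent heterogeneity does not cancel it. For smooth families, $S_1=\dot p_0/p_0$ and $S_2=\ddot p_0/(2p_0)$. A location family $p(y-t)$ satisfies the assumption if $p>0$, $\sqrt p$ has two square integrable derivatives, and $\int (p')^4/p^3<\infty$. The noise need not be symmetric or have any moments.

The proofs use only the following property, which also allows the channel to depend on $N$.

**Definition 1.** A sequence of channels is *regular with information $J$* if there are $\epsilon_N\to0$, functions $S_1,S_2$ with $\mathbb E_0S_kS_l=J_{kl}$, and probability laws $\tilde P_t=(1+h_t)P_0$ such that, for $|t|\le\delta_N$,

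$$d_{TV}(P_t,\tilde P_t)\le\epsilon_Nt^4,\qquad |h_t|\le\epsilon_N,\qquad \|h_t-tS_1-t^2S_2\|_{L^2(P_0)}\le\epsilon_Nt^2 .$$

**Proposition 1.** A channel satisfying Assumption 1 is regular. If $W$ is regular with information $J$, then the channel $W^b$ that adds an independent $\mathcal N(bt^2,1)$ observation is regular with information $J+\operatorname{diag}(0,b^2)$.

Every positive semidefinite $J$ arises from a very simple channel. Choose $\mathbf u=(\sqrt F,0)$ and $\mathbf v\in\mathbb R^2$ with Gram matrix $J$. Let $V_J$ be the channel on $\{-1,1\}^2$ given by

$$P_t(y)=\tfrac14\big(1+\langle M(t),y\rangle\big),\qquad M(t)=t\mathbf u+t^2\mathbf v. \tag{1}$$

It is regular with information $J$.

### 2.3. The comparison theorem

Let $f$ be a random vector, of any dimension, with $|f|\le1$. It may have any joint law with $\theta\in\Theta_N$, and $Y$ depends on $f$ only through $\theta$. Write $\operatorname{mmse}_W(f)=\mathbb E|f-\mathbb E(f\mid Y)|^2$.

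**Theorem 1.** Let $W$ and $W'$ be regular with information matrices $J$ and $J'$. Suppose that $J'-(1+\eta)J$ is positive semidefinite for some $\eta>0$. Then

$$\operatorname{mmse}_{W'}(f)\le\operatorname{mmse}_W(f)+o(1),$$

uniformly over all joint laws of $(\theta,f)$.

Taking $f$ to be the indicator of the true hypothesis gives results on testing.

**Corollary 1.** Let $W,W'$ be regular with Fisher informations $F<F'$, and let $\pi_N$ be any sequence of priors on $\Theta_N$.

(a) If $\mathcal R_W\to0$, then $\mathcal R_{W'}\to0$.

(b) If $\sum_e\theta_e^4\to0$ uniformly on the supports of the priors and $\mathcal R_{W'}\to1$, then $\mathcal R_W\to1$.

Both statements also hold for the minimax risk against arbitrary subsets of $\Theta_N$.

**Corollary 2.** Fix priors $\pi_N$ and a matrix $J$. Suppose that, for each $\tau$ near $1$, the likelihood ratio in the channel $V_{\tau J}$ converges in law under $H_0$ to some $\Lambda_\tau$. Suppose also that the law of $\Lambda_\tau$ is weakly continuous at $\tau=1$. Then $L\leadsto\Lambda_1$ under $H_0$ in every regular channel with information $J$.

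Thus the first score locates the threshold for consistent detection, constant included. Below the threshold the second score also affects the error, and nothing else about the channel does.

### 2.4. Spiked matrices

Let $A=\operatorname{diag}(a_1,\dots,a_r)\ne0$ and $\lambda>0$. All latent vectors below are independent and bounded in $\mathbb R^r$, with mean zero and identity covariance. We consider two models.

- **(W)** The vectors $x_1,\dots,x_n$ have a common fixed law, and $\theta_{ij}=\sqrt{\lambda/n}\,x_i^\top Ax_j$ for $i<j$.
- **(R)** The vectors $x_1,\dots,x_n$ have one fixed law and $\tilde x_1,\dots,\tilde x_m$ have another. Here $m/n\to\alpha\in(0,\infty)$ and $\theta_{ij}=\sqrt{\lambda/n}\,x_i^\top A\tilde x_j$.

Taking $A$ diagonal and the covariances equal to the identity is only a choice of coordinates. In both models $\theta\in\Theta_N$ with $\delta_N=O(n^{-1/2})$.

Let $K_n(\lambda)$ be the Kullback–Leibler divergence of $H_a$ from $H_0$ in the channel $\mathcal N(t,1)$. It is nondecreasing in $\lambda$. The information-theoretic threshold is

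$$\lambda_c=\sup\{\lambda\ge0:\ K_n(\lambda)/n\to0\}.$$

The limit of $K_n(\lambda)/n$ exists for every $\lambda$ and is given by the replica-symmetric formula (Lelarge and Miolane 2019; Miolane 2017; Reeves 2020; Chen, Mourrat and Xia 2022). We use only its existence, and only in part (b) below. Without it, that part would hold along a subsequence.

For $k\ge2$ define, in model (W),

$$\kappa=\frac{\lambda\operatorname{tr}A^2}{\sqrt2},\qquad c_k(F)=\operatorname{tr}(A^k)\sqrt{\frac{(\lambda F)^k}{2k}} .$$

In model (R) set $c_k=0$ for odd $k$, and for even $k$ let

$$\kappa=\sqrt\alpha\,\lambda\operatorname{tr}A^2,\qquad c_k(F)=\operatorname{tr}(A^k)\sqrt{\frac{(\sqrt\alpha\,\lambda F)^k}{k}} .$$

**Theorem 2.** Consider (W) or (R), observed through a regular channel with information $J$.

(a) If $\lambda F<\lambda_c$, then

$$\sigma^2=\kappa^2J_{22}+\sum_{k\ge3}c_k(F)^2 \tag{2}$$

is finite and the two hypotheses are mutually contiguous. Moreover, $\log L\leadsto\mathcal N(-\sigma^2/2,\sigma^2)$ under $H_0$ and $\log L\leadsto\mathcal N(\sigma^2/2,\sigma^2)$ under $H_a$. Hence $\mathcal R_W\to2\Phi(-\sigma/2)$.

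(b) If $\lambda F>\lambda_c$, then $\mathcal R_W\to0$.

The first term of (2) is the noncentrality that the $C(\alpha)$ statistic $\sum_eS_2(Y_e)$ would have if the entries of $\theta$ were independent. The other terms measure the dependence. To describe them, view the entries as the edges of a complete or complete bipartite graph, and let $\mathcal C_k$ be its set of $k$-cycles.

**Corollary 3.** Suppose that Assumption 1 holds and $\lambda F<\lambda_c$. For each $\epsilon>0$ there are an integer $K$ and bounded functions $\psi_1,\psi_2$ such that a threshold test based on

$$\kappa\sqrt{\frac{J_{22}}N}\sum_e\psi_2(Y_e)+\sum_{k=3}^K\frac{c_k(F)}{\sqrt{|\mathcal C_k|}}\sum_{C\in\mathcal C_k}\prod_{e\in C}\psi_1(Y_e) \tag{3}$$

has limiting total error at most $2\Phi(-\sigma/2)+\epsilon$. Terms with zero coefficient are omitted.

So below the threshold the optimal error can be approached in polynomial time.

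## 3. Examples

### 3.1. Wigner matrices with additive noise

Take $r=1$ and $A=1$ in (W), with additive noise of density $p$. Put $I_2=\int(p'')^2/p=4J_{22}$. For every bounded centered prior and all $\lambda<\lambda_c/F$,

$$\sigma^2=\frac{\lambda^2I_2}8-\frac12\Big(\log(1-\lambda F)+\lambda F+\frac{\lambda^2F^2}2\Big). \tag{4}$$

Gaussian noise has $F=1$ and $I_2=2$, which recovers El Alaoui, Krzakala and Jordan (2020). The Rademacher prior recovers the off-diagonal part of the formula of Chung, Lee and Lee (2022). Theorem 2 also covers sparse and asymmetric priors, for which $\lambda_c$ can be strictly below the spectral threshold.

### 3.2. Rectangular matrices

For $r=1$ and $A=1$ in (R),

$$\sigma^2=\frac{\alpha\lambda^2I_2}4-\frac12\Big(\log(1-\alpha\lambda^2F^2)+\alpha\lambda^2F^2\Big).$$

With Gaussian noise this is $-\frac12\log(1-\alpha\lambda^2)$, and it holds for all $\lambda<\lambda_c$. El Alaoui and Jordan (2018) conjectured that asymptotic normality extends throughout this region, the paramagnetic phase.

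### 3.3. Block models with growing degree

Assign $n$ vertices independently and uniformly to $q$ groups. Join $i$ and $j$ with probability $\rho_n+\theta_{ij}\sqrt{\rho_n(1-\rho_n)}$, where

$$\theta_{ij}=\pm\sqrt{\lambda/n}\,\big(q\,\mathbb I\{i,j\text{ in the same group}\}-1\big)$$

for a fixed choice of sign. This is (W) with $A=\pm I_{q-1}$. If $n\rho_n(1-\rho_n)\to\infty$, the channel is regular with $J=\operatorname{diag}(1,0)$.

The graph is therefore contiguous to the Erdős–Rényi graph for $\lambda<\lambda_c$, with $\sigma^2=(q-1)^2\sum_{k\ge3}\lambda^k/(2k)$. It can be consistently distinguished from that graph for $\lambda>\lambda_c$. Banerjee (2018) treated $q=2$, and Mossel, Sly and Sohn (2024) study bounded degrees.

### 3.4. Tensors

In the rank-one spiked tensor of order $d\ge3$ with a bounded centered prior, the $n^d$ signal entries have order $n^{-(d-1)/2}$. Hence $\sum_e\theta_e^4=O(n^{2-d})\to0$. For Gaussian noise the risk passes from $1$ to $0$ at a critical squared amplitude (Chen, Handschy and Lerman 2021). By Corollary 1 the same holds in every regular channel with $F>0$, with the critical value divided by $F$.

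## 4. Limits of universality and connection to earlier methods

### 4.1. The two hypotheses

The bound on fourth powers cannot be relaxed. Let $\theta_e=\pm\xi$ with independent fair signs, where $\xi\to0$ and $N\xi^4\to\infty$. In the Gaussian channel, $\sum_e(Y_e^2-1)$ gives a consistent test. In a binary channel whose probabilities are linear in $t$, the two hypotheses coincide, however large the Fisher information.

Ordinary DQM is not enough either. Laplace noise, with density $\frac12e^{-|y|}$, is DQM with $F=1$. Take (W) with the Rademacher prior, put $t=\sqrt{\lambda/n}$, and count the entries with $|Y_e|\le t$. The count is binomial, with success probability $1-e^{-t}$ under $H_0$ and $\frac12(1-e^{-2t})$ under $H_a$. Its mean changes by order $Nt^2\asymp n$, while its standard deviation has order $n^{3/4}$. Detection is therefore consistent for every $\lambda>0$. A condition on the second score is needed even to locate the threshold.

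### 4.2. Connection to the less noisy order

Exchanging observations one at a time is Lindeberg's method. Its usual error is $\sum_e|\theta_e|^3$, which has order $\sqrt n$ for matrices. We avoid this loss by seeking an inequality and absorbing the cubic terms into the factor $1+\eta$.

This makes Theorem 1 an asymptotic version of the less noisy order of Körner and Marton (1977). Makur and Polyanskiy (2018) describe that order by $\chi^2$ divergences, and Polyanskiy and Wu (2020) apply its tensorization to reconstruction problems. What we add is that Gu's second-order expansion reduces the comparison to one between $2\times2$ matrices.

In the channel $V_J$ we use two further known ideas. The first is conditioning on short cycles (Aizenman, Lebowitz and Ruelle 1987; Janson 1995; Banerjee 2018). The second is truncating the second moment by the posterior overlap, as Coja-Oghlan et al. (2018) and Mossel, Sly and Sohn (2024) do for sparse graphs.

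## 5. Numerical illustration

The table evaluates (4) at $\lambda F=1/2$, for any prior with $\lambda_c>1/2$. The entries are values of the limit formula, not simulations.

| Channel | $I_2/F^2$ | $\sigma^2$ | Optimal total error |
|---|---|---|---|
| Binary, linear in $t$ | 0 | 0.034 | 0.93 |
| Logistic noise | 9/5 | 0.090 | 0.88 |
| Gaussian noise | 2 | 0.097 | 0.88 |
| Cauchy noise | 4 | 0.159 | 0.84 |

On the scale $\lambda F$ the four channels share one threshold, but they have different errors below it. In the last three rows, more than half of $\sigma^2$ comes from the $C(\alpha)$ term.

## 6. Conclusion

The second-order score, introduced for independent heterogeneity, also controls how the noise law affects tests against arbitrarily dependent heterogeneity. For spiked matrices this gives the detection threshold and the optimal error below it.

We have not treated the critical point $\lambda F=\lambda_c$, unbounded latent vectors, or the diagonal of the Wigner matrix. We have also taken the channel as known. With nuisance parameters we expect $S_2$ in (2) to be replaced by its residual after Neyman's projection, but we do not prove this.

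## References

Aizenman, M., J. Lebowitz and D. Ruelle (1987). Some rigorous results on the Sherrington–Kirkpatrick spin glass model. *Comm. Math. Phys.* 112.

Banerjee, D. (2018). Contiguity and non-reconstruction results for planted partition models: the dense case. *Electron. J. Probab.* 23.

Benaych-Georges, F. and R. R. Nadakuditi (2011). The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. *Adv. Math.* 227.

Benaych-Georges, F. and R. R. Nadakuditi (2012). The singular values and vectors of low rank perturbations of large rectangular random matrices. *J. Multivariate Anal.* 111.

Chen, H.-B., J.-C. Mourrat and J. Xia (2022). Statistical inference of finite-rank tensors. *Ann. H. Lebesgue* 5.

Chen, W.-K., M. Handschy and G. Lerman (2021). Phase transition in random tensors with multiple independent spikes. *Ann. Appl. Probab.* 31.

Chung, H. W., J. Lee and J. O. Lee (2022). Asymptotic normality of log likelihood ratio and fundamental limit of the weak detection for spiked Wigner matrices. Preprint.

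Coja-Oghlan, A., C. Efthymiou, N. Jaafari, M. Kang and T. Kapetanopoulos (2018). Charting the replica symmetric phase. *Comm. Math. Phys.* 359.

El Alaoui, A. and M. I. Jordan (2018). Detection limits in the high-dimensional spiked rectangular model. *COLT*.

El Alaoui, A., F. Krzakala and M. I. Jordan (2020). Fundamental limits of detection in the spiked Wigner model. *Ann. Statist.* 48.

Gu, J. (2016). Neyman's $C(\alpha)$ test for unobserved heterogeneity. *Econometric Theory* 32; arXiv:1302.0262.

Guo, D., S. Shamai and S. Verdú (2005). Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory* 51.

Janson, S. (1995). Random regular graphs: asymptotic distributions and contiguity. *Combin. Probab. Comput.* 4.

Körner, J. and K. Marton (1977). Comparison of two noisy channels. In *Topics in Information Theory*. North-Holland.

Kraft, C. (1955). Some conditions for consistency and uniform consistency of statistical procedures. *Univ. California Publ. Statist.* 2.

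Krzakala, F., J. Xu and L. Zdeborová (2016). Mutual information in rank-one matrix estimation. *IEEE Information Theory Workshop*.

Kunisky, D. (2025). Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. *Ann. Statist.* 53.

Lelarge, M. and L. Miolane (2019). Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173.

Lesieur, T., F. Krzakala and L. Zdeborová (2015). MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. *Allerton Conference*.

Makur, A. and Y. Polyanskiy (2018). Comparison of channels: criteria for domination by a symmetric channel. *IEEE Trans. Inform. Theory* 64.

Miolane, L. (2017). Fundamental limits of low-rank matrix estimation: the non-symmetric case. Preprint.

Mossel, E., A. Sly and Y. Sohn (2024). Weak recovery, hypothesis testing, and mutual information in stochastic block models and planted factor graphs. Preprint.

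Payaró, M. and D. Palomar (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55.

Perry, A., A. Wein, A. Bandeira and A. Moitra (2018). Optimality and sub-optimality of PCA I: Spiked random matrix models. *Ann. Statist.* 46.

Polyanskiy, Y. and Y. Wu (2020). Application of the information-percolation method to reconstruction problems on graphs. *Math. Stat. Learn.* 2.

Reeves, G. (2020). Information-theoretic limits for the matrix tensor product. *IEEE J. Sel. Areas Inform. Theory* 1.

## Appendix A. Proofs

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the $L^2$ norm under the null law of one observation. Constants $c,C$ do not depend on $n$ or $N$.

**Proof of Proposition 1.** By Assumption 1, the part of $P_t$ singular to $P_0$ has mass $o(t^4)$. Also

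$$g_t:=\sqrt{p_t/p_0}-1=\tfrac12ts+t^2w_t,\qquad \|w_t-w\|\to0.$$

Fix $\gamma\in(0,1/4)$, and let $\bar g_t$ be $g_t$ clipped to $[-\gamma,\gamma]$. Since $|g_t|\le2\max(|ts|/2,\,t^2|w_t|)$,

$$\mathbb E_0\big[g_t^2;\,|g_t|>\gamma\big]\le\gamma^{-2}t^4\,\mathbb E_0\big[s^4;\,|ts|>\gamma\big]+4t^4\,\mathbb E_0\big[w_t^2;\,2t^2|w_t|>\gamma\big]=o(t^4). \tag{5}$$

Thus $\|\bar g_t-g_t\|=o(t^2)$.

Next, $\bar g_t^2/t^2\to s^2/4$ in probability. It is bounded by $s^2+2\gamma|w_t|$, which is uniformly square integrable as $t\to0$, so the convergence holds in $L^2$. Therefore $k_t=(1+\bar g_t)^2-1$ satisfies $\|k_t-tS_1-t^2S_2\|=o(t^2)$.

By (5), we also have $\int|(1+k_t)p_0-p_t|\,d\mu=o(t^4)$. In particular $\mathbb E_0k_t=o(t^4)$. Then $h_t=k_t-\mathbb E_0k_t$ has the properties in Definition 1, except that its bound is $|h_t|\le3\gamma$ for small $t$. Letting $\gamma=\gamma_N\to0$ slowly enough proves the first claim.

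The channel $\mathcal N(bt^2,1)$, with output $Z$, satisfies Assumption 1 with scores $(0,bZ)$. Let $h_t^*$ be its function from Definition 1. For the product channel use $h_t+h_t^*+h_th_t^*$. The total variation errors add, and $\|h_th_t^*\|\le C\epsilon_Nt^2$. The scores are $(S_1,S_2+bZ)$, which gives the stated information. ∎

**Proof of Theorem 1.** Let $\epsilon_N$ serve for both channels. Replacing $P_t$ by $\tilde P_t$ changes the law of $(f,Y)$ by at most $B\epsilon_N$ in total variation. Estimators of $f$ can be restricted to the unit ball, where the loss is at most $4$. Each mmse therefore changes by at most $4B\epsilon_N$. So we may assume $P_t=(1+h_t)P_0$, and likewise for $W'$.

Change the channel from $W$ to $W'$ one coordinate at a time. At the step for coordinate $e$, let $U$ denote all the other observations. Let $\mathbb E_U$ denote conditional expectation given $U$, and put $\bar f=f-\mathbb E_Uf$, so that $|\bar f|\le2$. By Bayes' formula, observing $Y_e$ through $W$ reduces the conditional mean squared error by

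$$D=\int\frac{|g(y)|^2}{1+\mathbb E_Uh_{\theta_e}(y)}\,dP_0(y),\qquad g(y)=\mathbb E_U\big[\bar f\,h_{\theta_e}(y)\big].$$

Define $D'$ and $g'$ in the same way for $W'$. Since the functions $h_t$ are bounded by $\epsilon_N$,

$$D\le\frac{\|g\|^2}{1-\epsilon_N},\qquad D'\ge\frac{\|g'\|^2}{1+\epsilon_N}.$$

Put $m_k=\mathbb E_U[\bar f\theta_e^k]$ and $\rho=2\epsilon_N\mathbb E_U\theta_e^2$. Definition 1 and Minkowski's inequality give

$$\|g-m_1S_1-m_2S_2\|\le\rho,\qquad \|m_1S_1+m_2S_2\|^2=\sum_{k,l}J_{kl}\langle m_k,m_l\rangle .$$

The same relations hold for $g'$, with $J'$ and the same $m_1,m_2$. The hypothesis on $J'$ now yields $\|g\|\le(1+\eta)^{-1/2}\|g'\|+2\rho$. Hence

$$\|g\|^2\le\frac{1+\eta/2}{1+\eta}\|g'\|^2+4(1+2/\eta)\rho^2 .$$

For large $N$ we have $\epsilon_N\le\frac12$ and $\frac{1+\epsilon_N}{1-\epsilon_N}\le\frac{1+\eta}{1+\eta/2}$. It follows that

$$D\le D'+32(1+2/\eta)\,\epsilon_N^2\,\mathbb E_U\theta_e^4 .$$

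Taking expectations and summing over $e$ gives

$$\operatorname{mmse}_{W'}(f)-\operatorname{mmse}_W(f)\le8B\epsilon_N+32(1+2/\eta)B\epsilon_N^2. \qquad ∎$$

**Proof of Corollary 1.** Let $f$ be the indicator of $H_a$, with prior probability $1/2$. Then

$$\operatorname{mmse}(f)=\frac12\int\frac{q_0q_1}{q_0+q_1}=\frac14-\frac18\int\frac{(q_0-q_1)^2}{q_0+q_1}.$$

This tends to $0$ exactly when $\mathcal R\to0$, and to $1/4$ exactly when $\mathcal R\to1$.

Choose $\eta>0$ with $F'>(1+\eta)F$. For large $b$, the matrix $J'+\operatorname{diag}(0,b^2)-(1+\eta)J$ is positive definite. So Theorem 1 applies to $W$ and $(W')^b$.

For (a), we obtain tests $\phi_N$ in $(W')^b$ whose errors tend to zero. To get tests in $W'$, replace the added observations by artificial standard normal variables. The first error is unchanged. Given $\theta$, the added observations had a mean of squared norm at most $b^2B$. By the Cauchy–Schwarz inequality, the second error is at most $e^{b^2B/2}$ times the square root of its former value. It therefore tends to zero.

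For (b), the added observations change the risk by at most $b\sup(\sum_e\theta_e^4)^{1/2}\to0$. So the risk in $(W')^b$ tends to $1$, and Theorem 1 transfers this to $W$.

For a dominated family, the minimax risk is the supremum of the Bayes risks over finitely supported priors (Kraft 1955). Applying (a) and (b) to nearly least favorable priors for $W'$ gives the minimax statements. ∎

**Proof of Corollary 2.** Give $H_a$ prior probability $1/(1+z)$, where $z>0$. Its indicator $f$ satisfies

$$\operatorname{mmse}(f)=\frac z{1+z}\,\mathbb E_0\frac L{z+L}.$$

By Theorem 1, its value in $W$ lies between its values in $V_{(1+\eta)J}$ and $V_{(1-\eta)J}$, up to $o(1)$. Let $N\to\infty$ and then $\eta\to0$. We obtain $\mathbb E_0[L/(z+L)]\to\mathbb E[\Lambda_1/(z+\Lambda_1)]$ for all $z>0$. The laws of $L$ are tight because $\mathbb E_0L\le1$. Uniqueness of the Stieltjes transform identifies the limit. ∎

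The proof of Theorem 2 uses five lemmas. Put $\lambda_s=1/\max_ka_k^2$ in (W) and $\lambda_s=1/(\sqrt\alpha\max_ka_k^2)$ in (R).

**Lemma 1.** $\lambda_c\le\lambda_s$.

*Proof.* Let $\lambda>\lambda_s$ in the Gaussian channel. Under $H_a$, the operator norm of $n^{-1/2}Y$ converges in probability to a constant strictly above its null limit, which is $2$ in (W) and $1+\sqrt\alpha$ in (R) (Benaych-Georges and Nadakuditi 2011, 2012). Setting the diagonal to zero in (W) changes this norm by $o_P(1)$.

Let $E$ be the event that the norm exceeds the midpoint of the two limits. Then $\mathbb P_1(E)\to1$, while Gaussian concentration gives $\mathbb P_0(E)\le e^{-cn}$. Hence

$$K_n(\lambda)\ge\mathbb P_1(E)\log\frac1{\mathbb P_0(E)}-\log2\ge cn/2$$

for large $n$. ∎

**Lemma 2.** Let $\lambda F<\lambda_c$. Under $H_a$ in the channel $V_J$, draw $\theta,\theta'$ independently from the posterior. Then $\mathbb E\langle\theta,\theta'\rangle^2=o(n^2)$.

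*Proof.* The expectation equals $\mathbb E|\mathbb E(\theta\theta^\top\mid Y)|^2$. Choose $F'>F$ with $\lambda F'<\lambda_c$. The Gaussian channel with mean $(\sqrt{F'}t,\,bt^2)$ and identity covariance has information $\operatorname{diag}(F',F'^2/2+b^2)$. For large $b$, Theorem 1 applies with this channel as $W'$ and with $f=\theta\theta^\top/(Cn)$. Since $\mathbb E|\mathbb E(f\mid Y)|^2=\mathbb E|f|^2-\operatorname{mmse}(f)$, it suffices to prove the bound in this Gaussian channel.

Let $X=(\sqrt{F'}\theta_e,\,b\theta_e^2)_e$, so that $|X|^2\le Cn$. Observe $Y_s=\sqrt sX+Z$ with $Z$ standard normal, and let $K(s)$ be the divergence of $Y_s$ from $Z$. The chain rule and convexity give

$$K(s)\le K_n(s\lambda F')+sb^2B/2.$$

Thus $K(1+2\gamma)=o(n)$ for some $\gamma>0$.

Let $m_s$ and $\Sigma_s$ be the posterior mean and covariance of $X$. Then

$$K'(s)=\tfrac12\mathbb E|m_s|^2,\qquad K''(s)=\tfrac12\mathbb E|\Sigma_s|^2$$

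(Guo, Shamai and Verdú 2005; Payaró and Palomar 2009). By convexity $K'(1+\gamma)=o(n)$. So some $s\in[1,1+\gamma]$, depending on $n$, has both $K'(s)=o(n)$ and $K''(s)=o(n)$. For this $s$,

$$\mathbb E|\mathbb E(XX^\top\mid Y_s)|^2\le2\,\mathbb E|\Sigma_s|^2+2Cn\,\mathbb E|m_s|^2=o(n^2).$$

The left side can only decrease when $Y_s$ is replaced by its randomization $Y_1$. Finally, $F'\theta\theta^\top$ is a block of $XX^\top$. ∎

**Lemma 3.** Let $\lambda F<\lambda_c$. In the channel $V_J$ there are events $E_n$ with $\mathbb P_1(E_n)\to1$ and $\limsup\mathbb E_0[L^2;E_n]\le e^{\sigma^2}$.

*Proof.* Write $Q=\langle\theta,\theta'\rangle$ and fix a small $\delta>0$. By Lemma 2 there are $\gamma_n\to0$ such that the event

$$E_n=\{\text{the posterior probability of }Q>\delta n\text{ is at most }\gamma_n\}$$

has $\mathbb P_1(E_n)\to1$. Multiplying the product posterior by $L^2$ and integrating under $H_0$ gives

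$$(1-\gamma_n)\,\mathbb E_0[L^2;E_n]\le\mathbb E\big[e^{\Xi};\,Q\le\delta n\big],\qquad \Xi=\sum_e\log\big(1+\langle M(\theta_e),M(\theta_e')\rangle\big). \tag{6}$$

On the right, and in the rest of this proof, $\theta$ and $\theta'$ are independent draws from the prior.

Since $|\theta_e|\le Cn^{-1/2}$ and $N\le Cn^2$,

$$\Xi=FQ+J_{12}Q_3+(J_{22}-F^2/2)Q_4+O(n^{-1/2}),$$

where

$$Q_3=\sum_e(\theta_e^2\theta_e'+\theta_e\theta_e'^2),\qquad Q_4=\sum_e\theta_e^2\theta_e'^2 .$$

We treat the three terms in turn.

*The term $Q_4$.* It is bounded by $B$. Its mean tends to $\kappa^2$ and its variance is $O(1/n)$.

*The term $Q_3$.* Expanding in coordinates gives $|Q_3|\le Cn^{-1/2}(1+|H|^2)$. Here $H$ collects the finitely many sums $n^{-1/2}\sum_ix_{ik}x_{il}x'_{ih}$, their versions with $x$ and $x'$ exchanged, and in (R) the corresponding column sums. Each is a normalized sum of independent bounded centered variables. By Hoeffding's inequality, $\mathbb Ee^{s|Q_3|}\to1$ for every fixed $s$.

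*The term $Q$.* Let $G_{kl}=n^{-1/2}\sum_ix_{ik}x'_{il}$ and, in (R), $\tilde G_{kl}=m^{-1/2}\sum_j\tilde x_{jk}\tilde x'_{jl}$. Let $G$ collect all these sums. It has identity covariance and is asymptotically normal. In (W),

$$Q=\frac\lambda2\sum_{k,l}a_ka_lG_{kl}^2-\frac\lambda{2n}\sum_i(x_i^\top Ax_i)(x_i'^\top Ax_i').$$

The last term is bounded and converges in probability to $\frac\lambda2(\operatorname{tr}A)^2$. In (R),

$$Q=\lambda\sqrt{m/n}\,\sum_{k,l}a_ka_lG_{kl}\tilde G_{kl}.$$

So $Q\leadsto Q_\infty$, a quadratic polynomial in standard normal variables. By Lemma 1, $\lambda F<\lambda_s$. The Gaussian integral is therefore finite, and expanding its logarithm gives, in both models,

$$\log\mathbb Ee^{FQ_\infty}=\sum_{k\ge2}c_k(F)^2,\qquad c_2(F)^2=\tfrac12F^2\kappa^2. \tag{7}$$

*Uniform integrability.* For large $n$ we have $FQ\le\beta|G|^2/2+C$ with some $\beta<1$. Choose $p>1$ and $\beta'$ with $p\beta<\beta'<1$. Bernstein's inequality, applied along a fine finite net of unit vectors, provides $\rho>0$ such that

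$$\mathbb P(|G|\ge s)\le Ce^{-\beta's^2/2}\qquad(0\le s\le\rho\sqrt n).$$

Hence $\mathbb E[e^{pFQ};\,|G|\le\rho\sqrt n]$ is bounded. Also

$$\mathbb E\big[e^{pFQ};\,|G|>\rho\sqrt n,\ Q\le\delta n\big]\le Ce^{pF\delta n-\beta'\rho^2n/2}.$$

This tends to zero for small $\delta$, since $p,\beta',\rho$ do not depend on $\delta$. By Hölder's inequality, $e^\Xi\,\mathbb I\{Q\le\delta n\}$ is bounded in $L^{p'}$ for $1<p'<p$.

The right side of (6) therefore converges to $e^{(J_{22}-F^2/2)\kappa^2}\,\mathbb Ee^{FQ_\infty}$. By (7) this equals $e^{\sigma^2}$. ∎

**Lemma 4.** Given the latent vectors, let $X_e=(X_e^1,X_e^2)$ be independent and uniformly bounded. Suppose that, uniformly, $X_e$ has mean $\mu_e=\theta_e\mathbf u+\theta_e^2\mathbf v+o(1/n)$ and covariance $\Gamma+o(1)$, where $\Gamma_{11}=1$ and $u_1\ge0$. Define

$$T_2=N^{-1/2}\sum_eX_e,\qquad T_k=|\mathcal C_k|^{-1/2}\sum_{C\in\mathcal C_k}\prod_{e\in C}X_e^1\quad(k\ge3),$$

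with $k$ even in (R). Any finite collection of these statistics converges to independent normal limits, with $T_2\leadsto\mathcal N(\kappa\mathbf v,\Gamma)$ and $T_k\leadsto\mathcal N(c_k(u_1^2),1)$.

*Proof.* Write $X_e=\mu_e+\zeta_e$ and expand each product.

*Terms containing only means.* The $\theta_e$ are centered and uncorrelated, so $N^{-1/2}\sum_e\theta_e\to0$ in probability. The law of large numbers gives $N^{-1/2}\sum_e\theta_e^2\to\kappa$.

For a $k$-cycle, $\mathbb E\prod_{e\in C}\theta_e=(\lambda/n)^{k/2}\operatorname{tr}A^k$. Moreover $|\mathcal C_k|\sim n^k/(2k)$ in (W) and $|\mathcal C_k|\sim(nm)^{k/2}/k$ in (R). Only a fraction $O(1/n)$ of pairs of cycles share a vertex. Replacing $\mu_e^1$ by $u_1\theta_e$ costs $O(n^{-1/2})$. So the mean term of $T_k$ converges in probability to $c_k(u_1^2)$.

*Mixed terms.* Condition on the latent vectors. In a mixed term, the edges carrying $\zeta$ form $j\ge1$ vertex-disjoint paths, with $s$ edges and $s+j$ vertices in total. Such an edge set lies in $O(n^{k-s-j})$ cycles. Its coefficient in $T_k$ is therefore

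$$O\big(n^{-k/2}\,n^{k-s-j}\,n^{-(k-s)/2}\big)=O(n^{-s/2-j}).$$

There are $O(n^{s+j})$ such sets, and distinct sets give orthogonal products. The mixed terms thus have variance $O(1/n)$.

*Terms containing only noise.* We compute conditional joint moments. Each summand is indexed by a list of objects, each a cycle or a single edge. An object with $k$ vertices carries a normalization of order $n^{-k/2}$.

A summand has zero mean unless every edge it uses belongs to at least two objects. Then every vertex it uses also belongs to at least two objects. Lists in which some vertex belongs to three or more objects contribute $o(1)$, because they have fewer vertices than half the total count.

In the remaining lists, suppose two objects share an edge. No other object meets the endpoints of this edge, so the two also share their adjacent edges. By connectedness they have the same edge set. The objects therefore form vertex-disjoint identical pairs.

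This yields Wick's formula, with covariance $\Gamma$ for $T_2$, variance one for each $T_k$, and no covariance between different $k$. The convergence is uniform in the latent vectors. ∎

The last lemma is a form of the conditioning argument of Janson (1995).

**Lemma 5.** Let $\mathbb P_1\ll\mathbb P_0$ for each $n$, let $c\in\ell^2$, and let $Z$ be a sequence of independent standard normal variables. Suppose a sequence of statistics $T$ converges in finite-dimensional distributions to $Z$ under $H_0$ and to $Z+c$ under $H_a$. Suppose also that $\mathbb P_1(E_n)\to1$ and $\limsup\mathbb E_0[L^2;E_n]\le e^{|c|^2}$. Then $L\leadsto\exp(|c|Z_1-|c|^2/2)$ under $H_0$.

*Proof.* Let $\Lambda_K(z)=\exp\sum_{j\le K}(c_jz_j-c_j^2/2)$ and $\phi=\min(\Lambda_K,D)$ for a constant $D$. Then

$$\mathbb E_0[L\phi(T);E_n]=\mathbb E_1[\phi(T);E_n]\to\mathbb E\phi(Z+c)=\mathbb E[\phi(Z)\Lambda_K(Z)].$$

Consequently

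$$\limsup\mathbb E_0\big(L\,\mathbb I_{E_n}-\phi(T)\big)^2\le e^{|c|^2}-2\,\mathbb E[\phi(Z)\Lambda_K(Z)]+\mathbb E\phi(Z)^2 .$$

The right side tends to zero as $D\to\infty$ and then $K\to\infty$. Since $\mathbb E_0[L;E_n^c]=\mathbb P_1(E_n^c)\to0$, the claim follows. ∎

**Proof of Theorem 2.** (a) In the channel $V_J$, the vector $Y_e$ has conditional mean $M(\theta_e)$ and covariance $I+o(1)$. Apply Lemma 4 to $X_e=Y_e$ under $H_a$, and with $\mathbf u=\mathbf v=0$ under $H_0$. This provides the statistics required in Lemma 5, with $c=(\kappa\mathbf v,c_3,c_4,\dots)$ and $|c|^2=\sigma^2$. Lemma 3 provides the events. Hence $L\leadsto\exp(\sigma Z_1-\sigma^2/2)$ under $H_0$ in $V_J$.

The same argument applies to $V_{\tau J}$ for $\tau$ near $1$, and (2) is continuous in $\tau$. Corollary 2 transfers the limit to $W$. The limit is positive and has mean one. Le Cam's first lemma then gives mutual contiguity, and his third lemma gives the limit under $H_a$. Finally, $\mathcal R_W=\mathbb E_0\min(1,L)\to2\Phi(-\sigma/2)$.

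(b) Choose $F'<F$ with $\lambda F'>\lambda_c$, and consider the channel $\mathcal N(\sqrt{F'}t,1)$. Under $H_a$, $\log L$ has mean $K_n(\lambda F')\ge cn$ for large $n$. It can be written as

$$\log L=\log\int\exp\Big(F'\langle\theta',\theta\rangle+\sqrt{F'}\langle\theta',Z\rangle-\tfrac12F'|\theta'|^2\Big)\,d\pi_N(\theta').$$

This function is $O(\sqrt n)$-Lipschitz in the noise $Z$. It changes by $O(1)$ when one latent vector of $\theta$ is changed. The Gaussian Poincaré and Efron–Stein inequalities bound its variance by $Cn$.

So $\mathbb P_1(L>e^{cn/2})\to1$, while Markov's inequality gives $\mathbb P_0(L>e^{cn/2})\le e^{-cn/2}$. Detection is thus consistent in this channel. Corollary 1(a) makes it consistent in $W$. ∎

**Proof of Corollary 3.** We may assume $\sigma>0$. For each nonzero score, choose a bounded $\psi_j$ with null mean zero and null variance one that is close to $S_j/\|S_j\|$ in $L^2(P_0)$. If a score is zero, its terms do not appear in (3), and $\psi_j(Y_e)$ may be replaced by an independent random sign. By Definition 1,

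$$\int\psi_j\,dP_t=t\,\mathbb E_0\psi_jS_1+t^2\,\mathbb E_0\psi_jS_2+o(t^2).$$

So Lemma 4 applies to $X_e=(\psi_1(Y_e),\psi_2(Y_e))$. The statistic (3) is asymptotically normal under both hypotheses, with a common variance and with null mean zero. As $K$ grows and the approximations improve, this variance and the mean under $H_a$ both tend to $\sigma^2$. Rejecting when (3) exceeds $\sigma^2/2$ gives the result. ∎

## Appendix B. Computational details in the examples

For logistic noise, let $U$ be the distribution function evaluated at the observation, so that $U$ is uniform on $(0,1)$. Then $p'/p=1-2U$ and $p''/p=1-6U+6U^2$. Hence $F=1/3$ and $I_2=1/5$.

For Cauchy noise, $F=1/2$. With $U=(1+Y^2)^{-1}$ we have $p''/p=6U-8U^2$. The moments $\mathbb EU^2=3/8$, $\mathbb EU^3=5/16$ and $\mathbb EU^4=35/128$ give $I_2=1$.

In the block model, $x_i$ is uniform on the vertices of a centered regular simplex in $\mathbb R^{q-1}$ with $|x_i|^2=q-1$. The channel has

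$$h_t(y)=\frac{t\,(y-\rho_n)}{\sqrt{\rho_n(1-\rho_n)}},\qquad y\in\{0,1\}.$$

Thus $F=1$ and $S_2=0$. For $|t|\le Cn^{-1/2}$ we have $|h_t|\le C/\sqrt{n\rho_n(1-\rho_n)}\to0$, so Definition 1 holds with $\tilde P_t=P_t$.
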